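\documentclass[prd,aps,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Instability and indeterminacy of parity-violating Copernican Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cosmological constant $\Lambda$ can vary in Einstein-Cartan gravity if its inverse multiplies the Euler and Pontryagin densities. Earlier work on tensor modes suggested that the resulting parity-violating Universes are viable when the ratio $\gamma$ of the two couplings is small. We derive the scalar, vector and tensor quadratic actions exactly in $\gamma$, in the torsion and in the wavenumber, and find the sound speed of the $\Lambda$ mode in closed form. For every finite $\gamma$ its square is negative throughout the radiation and matter eras. The linear initial value problem is then ill posed, and the growth rate does not decrease as $\gamma\to0$. In the pure Euler theory, where linear tensor modes were known to be undetermined, we prove a nonlinear statement: away from resonances, every small volume-preserving deformation of the spatial metric, with arbitrary dependence on space and time, is part of an exact solution. Hence no value of $\gamma$ gives a well-posed, spatially flat radiation or matter era.
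\end{abstract}

\maketitle

\section{Introduction}

Torsion allows the cosmological constant to vary without acquiring a kinetic term. In the minimal theories of~\cite{alex1,alex2} this is achieved by multiplying the Euler density by $1/\Lambda$. Magueijo and Z\l o\'snik~\cite{MZ} found that such theories have homogeneous and isotropic solutions with a parity-odd torsion $P$. A Pontryagin term, with relative coefficient $1/\gamma$, then permits a realistic expansion history. Whether these solutions can describe our Universe depends on their fluctuations.

Alexander, Jenks, Jirou\v{s}ek, Magueijo and Z\l o\'snik~\cite{GW} examined the tensor modes and reached two conclusions. For small $\gamma$ the waves propagate with a chiral dispersion relation, which they obtained as a series, and observations can be accommodated if $|\gamma|\ll10^{-21}$. For $\gamma=\infty$ the linear tensor equations are empty, and they asked whether a new gauge symmetry is responsible. They left the scalar and vector modes open. Alexandrov, Speziale and Z\l o\'snik~\cite{ASZ} later counted the degrees of freedom on generic and on de Sitter backgrounds, and showed that the count depends on the background. This does not decide the stability of a Universe containing matter.

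Related first-order theories have also been studied. Chiral waves in Palatini Chern-Simons gravity were treated in~\cite{SLB,BBMO}. For the Euler coupling, Hassan and R\"as\"anen~\cite{HR} eliminated the connection exactly on parity-even Friedmann backgrounds, and by a gradient expansion with order reduction for the perturbations. Parity-odd backgrounds with an Euler coupling appear in~\cite{TZ,Cid}. They were recently proposed as a model of inflation in~\cite{ILQ}, where their perturbations are listed as the main open problem.

In this paper we obtain all three sectors of the linear theory of~\cite{GW} without expanding in any coupling. Our main result is that the scalar mode has a gradient instability whenever $\rho+3p\ge2\Lambda$, for every finite $\gamma$ and every size of the torsion. The closest precedent is the instability of metric $f(\text{Gauss-Bonnet})$ gravity~\cite{LBM,DMT}, whose sound speed we recover at small $\gamma$. In that theory a weaker coupling moves the instability to shorter scales. Here it does not. Our second result is that the indeterminacy found in~\cite{GW} for $\gamma=\infty$ persists in the full nonlinear theory, extends beyond the tensor modes, and changes observable quantities.

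We proceed as follows. Section~\ref{review} recalls the theory and its background. In Section~\ref{unitary} we rewrite the full action on the surfaces of constant $\Lambda$, and in Section~\ref{pert} we expand it to second order. Section~\ref{fluid} proves the instability and Section~\ref{euler} treats the Euler theory. Section~\ref{outlook} collects the conclusions and their limits. Two calculations are placed in the Appendices.

\section{Review of the theory}\label{review}

Indices $A,B,\dots$ belong to $SO(1,3)$, indices $I,J,\dots$ to $SO(3)$, and $i,j,\dots$ are spatial. Wedge products are implicit, $\eps_{0123}=1$ and $8\pi G=1$.

\subsection{The action and field equations}

Up to the Nieh-Yan boundary term, and normalized so that the first term is half the Ricci scalar, the action of~\cite{GW} is
\be\label{action}
S=\frac14\int\Big[\eps_{ABCD}\Big(e^Ae^BR^{CD}-\frac{\Lambda}{6}e^Ae^Be^Ce^D-\frac{\psi}{2}R^{AB}R^{CD}\Big)-\frac{\psi}{\gamma}R^{AB}R_{AB}\Big]+S_M ,
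\ee
with $\psi=3/\Lambda$ and $\gamma\neq0$. We shall allow any smooth function $\Lambda(\psi)$ with
\be
\sigma\equiv-\frac13\frac{d\Lambda}{d\psi}>0 .
\ee
The original theory has $\sigma=\Lambda^2/9$, and any positive rescaling of its Euler coefficient is also covered. Matter consists of finitely many barotropic perfect fluids, labelled by $f$ and coupled only to the metric. We write $\mu_f=(\rho_f+p_f)/2>0$ and $c_f^2=dp_f/d\rho_f\ge0$, and denote the totals by $\rho$, $p$ and $\mu$.

It is convenient to package the real fields in self-dual combinations~\cite{Ashtekar}. Set $\omega^{IJ}=-\eps^{IJK}\Gamma^K$, $\omega^{0I}=K^I$, $\eta^I=\frac12\eps^{IJK}e^Je^K$ and $\eta=e^1e^2e^3$, and define
\be
A^I=\Gamma^I+iK^I,\qquad F^I=dA^I+\tfrac12\eps^{IJK}A^JA^K,\qquad \Sigma^I=-\eta^I+ie^0e^I .
\ee
Then $\eps_{ABCD}R^{AB}R^{CD}=-4\im F^IF^I$ and $R^{AB}R_{AB}=2\re F^IF^I$, and similarly with $\Sigma^I$ standing for $e^Ae^B$. Hence
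\be\label{sd}
S=-\im\int\Big[\Sigma^IF^I-\frac{\Lambda}{6}\Sigma^I\Sigma^I-\frac{c\,\psi}{2}F^IF^I\Big]+S_M,\qquad c\equiv1-\frac{i}{\gamma}.
\ee
For fluids at rest in the frame $e^A$, the field equations are
\begin{align}
D_A\Sigma^I&=c\,d\psi\,F^I,\label{eqA}\\
e^I\re F^I&=-(\Lambda+\rho)\,\eta,\label{eq0}\\
\eps^{IJK}e^J\im F^K+e^0\re F^I&=(p-\Lambda)\,e^0\eta^I,\label{eqI}\\
\im(c\,F^IF^I)&=-6\sigma\,e^0\eta .\label{eqpsi}
\end{align}

\subsection{The background}

The flat Friedmann solutions of~\cite{MZ,GW} have $e^0=dt$, $e^I=a\,dx^I$, $K^I=ge^I$ and $\Gamma^I=Pe^I$. We use $H=\dot a/a$, the complex quantities
\be
y=g-iP,\qquad u=c\,\dot\psi,\qquad w=1+uy,
\ee
and the real quantities
\be
E=g^2-P^2,\quad Q=g^2+P^2,\quad \Delta=E+2\gamma gP,\quad \tau=2gP-\gamma E,\quad \chi=\frac{(ag)^{\textstyle\cdot}}{a}.
\ee
Equations (\ref{eqA})--(\ref{eqpsi}) become
\be\label{bg}
H=y+\frac{uy^2}{2},\qquad 3E=\Lambda+\rho,\qquad \chi=E-\mu=\frac{2\Lambda-\rho-3p}{6},\qquad \re\Big[c\,y^2\,\frac{(ay)^{\textstyle\cdot}}{a}\Big]=\sigma .
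\ee
These are the background equations of~\cite{GW}. The first implies $w^2=1+2uH$.

For finite $\gamma$ we have $cy^2=-(\tau+i\Delta)/\gamma$, so the imaginary part of the first equation reads $\dot\psi\Delta=-2\gamma P$. Thus $P\ne0$ forces $\dot\psi\neq0$ and $\Delta\ne0$, and then
\be\label{bg2}
u=\frac{2P(i-\gamma)}{\Delta},\quad w=\frac{Q+2iP(g+\gamma P)}{\Delta},\quad H=\frac{Q(g+\gamma P)}{\Delta},\quad \frac{(aP)^{\textstyle\cdot}}{a}=-\frac{\tau\chi+\gamma\sigma}{\Delta}.
\ee

We call an epoch \emph{fluid dominated} if
\be\label{dom}
E>0\qquad\text{and}\qquad -2E\le\chi\le0 .
\ee
For $\Lambda>0$, $\rho>0$ and $p\le\rho$ this is simply $\rho+3p\ge2\Lambda$, so it includes the radiation and matter eras. If $P$ vanished on an interval, the last equation in (\ref{bg}) would give $E\chi=\sigma>0$. Therefore, for finite or infinite $\gamma$, $P\ne0$ on an open dense set of times in any fluid dominated epoch. From now on we work on compact time intervals on which $P\neq0$.

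\section{The action on surfaces of constant $\Lambda$}\label{unitary}

Since $\dot\psi\ne0$, we may choose the time coordinate so that $\psi=\psi(t)$ is unperturbed, and the frame so that $e^0=Ndt$. The equations for the variables so fixed follow from the others by the Noether identities. Let $q_{ij}$ be the spatial metric and $N^i$ the shift. Let $\mathring\Gamma$, $G_{ij}$ and $R=-2\tr G$ be the torsion-free connection, Einstein tensor and scalar curvature of $q_{ij}$, and put
\be
\cK_{ij}=\tfrac12\big(\dot q_{ij}-\nabla_iN_j-\nabla_jN_i\big).
\ee
For a symmetric tensor $Y$ we write $\cof Y$ for its matrix of cofactors, and $\curl Y$ for the symmetric part of $\eps_i{}^{kl}\nabla_kY_{jl}$. The curl is trace free and annihilates every multiple of $q_{ij}$.

We have $F^IF^I=d\,{\rm CS}(A)$, with ${\rm CS}(A)=A^IdA^I+\frac13\eps^{IJK}A^IA^JA^K$. Integrating by parts in (\ref{sd}) gives the gravitational Lagrangian three-form
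\be\label{L31}
L=\eta^I\dot K^I-\im(\eta^ID_AA_t^I)-N\big(e^I\re F^I+\Lambda\eta\big)-\tfrac12\im\big[u\,{\rm CS}(A)\big].
\ee
All forms here are spatial, and the shift is restored by $\partial_t\to\partial_t-{\cal L}_{\vec N}$. Write $A^I=\mathring\Gamma^I+iY^{IJ}e^J$, with $Y$ complex. The multiplier $A_t$ imposes $D_A\eta^I=0$, which says that $Y$ is symmetric. The equation for the antisymmetric part of $Y$ only determines $A_t$, so both may be removed. For symmetric $Y$,
\begin{align}
\eta^I\dot K^I&\simeq \re Y\cdot(\cK-q\tr\cK)\,\eta,\qquad\qquad e^IF^I=-\big(\tfrac12R+\tr\cof Y\big)\eta,\nonumber\\
{\rm CS}(A)&\simeq{\rm CS}(\mathring\Gamma)+\big(2i\,Y\cdot G-Y\cdot\curl Y-2i\det Y\big)\eta ,
\end{align}
where $\simeq$ means equality up to total derivatives and the dot between tensors is full contraction.

Now substitute $Y=V-(N/u)\,q$. The terms in $\tr\cof V$ cancel, as do the terms in $NR$, and we are left with
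\begin{align}
L&=\Big\{\re\Big[u\det V-V\cdot M-\frac{iu}{2}V\cdot\curl V+\frac{2N}{u}\tr\cK+\frac{2N^3}{u^2}\Big]-N\Lambda\Big\}\eta-\frac{\im u}{2}\,{\rm CS}(\mathring\Gamma),\label{master}\\
M&\equiv\Big(\tr\cK+\frac{N^2}{u}\Big)q-\cK+uG .
\end{align}
No approximation has been made. What remains of the connection is the complex symmetric tensor $V$, which carries no time derivative. On the background $V=(w/u)\,q$ and $M=(w^2/u)\,q$.

\section{The perturbed equations of motion}\label{pert}

\subsection{Eliminating the connection}

Write $V=(w/u)q+\delta V$, $M=(w^2/u)q+\delta M$ and $N=1+\alpha$. To second order, the terms in the braces of (\ref{master}) that contain $\delta V$ are
\be\label{dV}
\re\Big[w\tr\cof\delta V-\delta V\cdot\delta M-\frac{iu}{2}\delta V\cdot\curl\delta V\Big].
\ee
For the other terms we use $g\sqrt q\tr\cK\simeq-\dot g\sqrt q$ and the background equations (\ref{bg}). They reduce to
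\be\label{rest}
\re\Big[\frac{w}{2}R+\frac{2\alpha}{u}(\tr\cK-3H)+\frac{3(2-w)}{u^2}\alpha^2\Big]-p+\rho\alpha ,
\ee
where $p$ and $\rho$ are background values.

We expand in real eigenfunctions of the curl, with wavenumber $k\neq0$ and helicity $s=0,\pm1,\pm2$. The eigenvalue is $k_s=sk/(2a)$. Define
\be\label{coeffs}
W_s=w+iuk_s,\qquad \cG_s=\re\frac1{W_s},\qquad U_s=\re\frac{u}{W_s},\qquad \cF_s=\re\frac{w^2}{W_s}-\frac{(aU_s)^{\textstyle\cdot}}{a}=\cG_s-a\Big(\frac{U_s}{a}\Big)^{\textstyle\cdot}.
\ee
The last equality uses $w^2=1+2uH$. For finite $\gamma$, Eq.~(\ref{bg2}) gives $\Delta W_s=(1+i\gamma)d_s+i\tau$, where $d_s=Q-2Pk_s$. Therefore
\be\label{GU}
\cG_s=\frac{\Delta\,d_s}{d_s^2+(\gamma d_s+\tau)^2},\qquad U_s=\frac{2P\tau}{d_s^2+(\gamma d_s+\tau)^2}.
\ee
We exclude the exceptional case $d_s=\tau=0$, which cannot occur for $s=0$.

For $s\ne0$ the modes are traceless, so $\tr\cof\delta V=-\frac12\delta V\cdot\delta V$. For $s=0$ they have a double eigenvalue $\delta V_\perp$ across $\vec k$ and a simple one $\delta V_\parallel$ along it, so $\tr\cof\delta V=\delta V_\perp^2+2\delta V_\perp\delta V_\parallel$. The stationary value of (\ref{dV}) is then
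\be\label{stat}
\re\frac{\delta M\cdot\delta M}{2W_s}\quad(s\ne0),\qquad\qquad \re\frac{\delta M_\parallel^2-4\,\delta M_\parallel\,\delta M_\perp}{4w}\quad(s=0).
\ee

\subsection{Tensor and vector modes}

For a tensor mode let $q_{ij}=a^2(e^{2h})_{ij}$. Then $\delta M=-\dot h+uk_s^2h$, and to second order $R\simeq-k_s^2h^2$ and ${\rm CS}(\mathring\Gamma)\simeq k_s^3h^2\eta$. Adding the contributions,
\be\label{LT}
L_T=\frac{a^3}{2}\Big[\re\frac{(\dot h-uk_s^2h)^2}{W_s}-(\re w+k_s\im u)\,k_s^2h^2\Big]\simeq\frac{a^3}{2}\Big[\cG_s\dot h^2-\cF_s\frac{k^2}{a^2}h^2\Big].
\ee
In the second step we used $u^2k_s^2=-(W_s-w)^2$ and integrated the cross term by parts.

By (\ref{GU}), the kinetic term of exactly one helicity changes sign, at $k/a=Q/(2|P|)$. This is the scale found at small $\gamma$ in~\cite{GW}, where a ghost was anticipated. We see that the scale is exact, and that beyond it one helicity is indeed a ghost, as in metric Chern-Simons gravity~\cite{DFK}. The squared speed is $c_T^2=\cF_s/\cG_s$, which is $1+\cO(1/k)$ at large $k$ for every finite $\gamma$.

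As a check, take small $\gamma$, negligible $\Lambda$ and the tracking solution $P=\gamma H/3$ of~\cite{GW}. At fixed $x=2Pk_s/Q\neq1$ the leading terms are $\cG_s=1/(1-x)$ and $U_s=-2\gamma^2/[9H(1-x)^2]$, with $x\propto1/(aH)$. So
\be
c_T^2=1+\frac{\gamma^2}{9}\Big(1+\frac{3p}{\rho}\Big)\frac{1+x}{(1-x)^2}+\cO(\gamma^4).
\ee
The first two orders in $x$ reproduce the $k^2$ and $k^3$ terms of the frequency given in~\cite{GW} for perfect fluid domination.

For a vector mode we choose the gauge in which $q_{ij}$ is unperturbed. Then $\delta M=-\delta\cK$ is a gradient of the shift, and
\be
L_V=\tfrac12a^3\,\cG_{\pm1}\,\delta\cK\cdot\delta\cK .
\ee
This is the Lagrangian of General Relativity multiplied by $\cG_{\pm1}$. Except at the single wavenumber where $d_{\pm1}=0$, the shift is fixed by the momentum of the matter. No vector mode propagates, as was expected in~\cite{GW}.

\subsection{Scalar modes}

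Let $\gamma$ be finite. We omit the subscript $s=0$, and note from (\ref{GU}) that $\cG\ne0$. Take $q_{ij}=a^2e^{2\zeta}\delta_{ij}$ and $N^i=\partial_i\beta/a^2$. This fixes the gauge completely, and $\dot\Lambda\beta$ is the perturbation of $\Lambda$ in the Newtonian gauge. The term ${\rm CS}(\mathring\Gamma)$ is conformally invariant and drops out. We have $\sqrt q\,R\simeq2ak^2\zeta^2$ and
\be
\delta M_\parallel=2\Big(\dot\zeta+\frac{\alpha}{u}\Big),\qquad \delta M_\perp=\delta M_\parallel+\frac{k^2}{a^2}(\beta-u\zeta).
\ee

For each fluid we use the potential flow action~\cite{SS}. To the order needed it is
\be
\pi(\dot\phi-N^i\partial_i\phi)-N\sqrt q\,\Big[\rho_f(n)+\frac{n\,(\nabla\phi)^2}{2\rho_f'(n)}\Big],\qquad n=\frac{\pi}{\sqrt q},
\ee
and we perturb it by $\delta\pi=\pi\delta_f$ and $\delta\phi=\rho_f'v_f$. Adding (\ref{rest}), (\ref{stat}) and the fluids, all inverse powers of $u$ disappear because $w-1=uy$. The result is
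\begin{align}
\frac{L_S}{a^3}={}&-\re\Big\{\frac1w\Big[3(\dot\zeta-y\alpha)^2+\frac{2k^2}{a^2}\beta(\dot\zeta-y\alpha)\Big]\Big\}+\frac{k^2}{a^2}\big(2\cG\alpha\zeta+\cF\zeta^2\big)\nonumber\\
&-\sum_f\mu_f\Big[2v_f\dot\delta_f+\frac{k^2}{a^2}(v_f^2+2\beta v_f)+c_f^2(\delta_f-3\zeta)^2+2\alpha(\delta_f-3\zeta)\Big].\label{LS}
\end{align}
It has the form familiar from Horndeski theories~\cite{KYY}, and reduces to General Relativity for $u=0$, $y=H$. Introduce
\be\label{thetaD}
\theta=\frac{\re(y/w)}{\cG}=\frac{gE-2\gamma P^3}{Q},\qquad \cD=3\Big[\cG\theta^2-\re\frac{y^2}{w}\Big]=\frac{3P^2}{\re w}=\frac{3P^2\Delta}{Q}.
\ee
To evaluate $\cD$ we used the identity $(\re zy)^2-\re z\,\re(zy^2)=|z|^2P^2$ with $z=1/w$. In terms of $\varphi=\zeta+\theta\beta$ and $\nu_f=v_f+\beta$, the equations of motion are
\begin{align}
\dot\delta_f&=-\frac{k^2}{a^2}\nu_f,\qquad \dot v_f=\alpha+c_f^2(\delta_f-3\zeta+3Hv_f),\label{s1}\\
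\cG(\dot\zeta-\theta\alpha)&=-\sum_f\mu_fv_f,\label{s2}\\
\frac{(a\cG\beta)^{\textstyle\cdot}}{a}&=-\cG\alpha-\cF\zeta,\label{s3}\\
\cD\alpha&=-\cG\frac{k^2}{a^2}\varphi+\sum_f\mu_f(\delta_f-3\zeta+3\theta v_f).\label{s4}
\end{align}
Here (\ref{s2}) comes from varying $\beta$. Equations (\ref{s3}) and (\ref{s4}) come from varying $\zeta$ and $\alpha$, after using (\ref{s1}) and (\ref{s2}). Since $\cD\ne0$, Eq.~(\ref{s4}) determines $\alpha$. The other equations form a regular first-order system for $(\zeta,\beta,\delta_f,v_f)$, with unconstrained initial data.

To find the speed of the new mode, define
\be\label{lamC}
\lambda=\frac{(a\cG)^{\textstyle\cdot}}{a\cG}-\frac{\theta\cF}{\cG},\qquad m=\dot\theta+\frac{\mu}{\cG},\qquad \cC=\cG(\theta\lambda-m).
\ee
Equations (\ref{s2}) and (\ref{s3}) give $\cG\dot\varphi=-\cC\beta-\theta\cF\varphi-\sum_f\mu_f\nu_f$. Differentiating (\ref{s4}), with $\dot\mu_f=-3H(1+c_f^2)\mu_f$, we obtain
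\be\label{alphadot}
\frac{(a^3\cD\alpha)^{\textstyle\cdot}}{a^3}=\frac{k^2}{a^2}\big(\cC\beta-\lambda\cG\varphi\big)+3\sum_f\mu_f\big[(\theta-H)c_f^2(\delta_f-3\zeta)+mv_f\big].
\ee
The leading terms of (\ref{s3}) and (\ref{alphadot}) at large $k$ form a wave equation for $\beta$ with squared speed $c_s^2=\cC/\cD$. We make this precise in Section~\ref{growth}. The time derivatives in $\cC$ can be removed with the background equations (Appendix~\ref{appC}), which gives
\be\label{cs}
\boxed{\;c_s^2=-\frac13+\frac{\chi\,\Xi-2\gamma^2\sigma\,(3g^2-P^2)}{3Q\Delta^2},\qquad \Xi=4gE(g-2\gamma P)+\gamma^2(6E^2-4P^2Q).\;}
\ee
This holds on every flat Friedmann solution with $P\ne0$ and finite $\gamma$.

\section{Instability during perfect fluid domination}\label{fluid}

\subsection{The sign of $c_s^2$}

Assume (\ref{dom}). Since $E>0$ we have $3g^2>P^2$, so the term in $\sigma$ lowers $c_s^2$. It is therefore enough to show that $Q\Delta^2-\chi\Xi>0$. This expression is affine in $\chi$ and is positive at $\chi=0$, so only the endpoint $\chi=-2E$ remains. There it is a quadratic in $\gamma$:
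\be
Q\Delta^2+2E\,\Xi=E^2(9E+10P^2)+4gPE(2P^2-3E)\,\gamma+4(3E^3-E^2P^2-EP^4+2P^6)\,\gamma^2 .
\ee
The constant term is positive. With $r=P^2/E>0$, the discriminant is
\be
-16E^6\big(27+12r-16r^2+16r^3+16r^4\big)=-16E^6\big[23+12r+16r^3+4(2r^2-1)^2\big]<0 .
\ee
The quadratic is thus positive for all real $\gamma$. Hence $c_s^2<0$ at every fluid dominated time with $P\ne0$. We have assumed nothing about the size of $\gamma$ or $P$, nor that the solution is close to a tracking solution.

\subsection{The growth of the perturbations}\label{growth}

We now show that neither the mixing with the fluids nor the time dependence of the background removes the instability. Let $c_s^2<0$ on $[t_0,t_1]$, and set $X=(\beta,\alpha/k,\nu_f,\delta_f/k)$. Constants implied by $\cO$ are independent of $k$ and $t$. Equation (\ref{s4}) can be written as
\be
\Big(\cG\frac{k^2}{a^2}+3\mu\Big)\varphi=-\cD\alpha+\sum_f\mu_f(\delta_f+3\theta\nu_f).
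\ee
For large $k$, therefore, $X$ is a complete set of variables and $\varphi=\cO(|X|/k)$. Equations (\ref{s1}), (\ref{s3}) and (\ref{alphadot}) become
\be\label{system}
\dot\beta=-\alpha+\cO(|X|),\quad \dot\alpha=c_s^2\frac{k^2}{a^2}\beta+\cO(k|X|),\quad \dot\nu_f=c_f^2\delta_f+\cO(|X|),\quad \dot\delta_f=-\frac{k^2}{a^2}\nu_f .
\ee
Let $\Omega=|c_s|/a$, let $c_0>0$ be the minimum of $|c_s|$ on the interval, and define
\be
\xi_\pm=\beta\mp\frac{\alpha}{k\Omega},\qquad Z^2=\xi_-^2+\sum_f\Big[\nu_f^2+(c_f^2+c_0^2)\frac{a^2\delta_f^2}{k^2}\Big].
\ee
Then $\xi_+^2+Z^2$ is comparable to $|X|^2$, even when some fluids are pressureless. From (\ref{system}),
\begin{align}
\dot\xi_\pm&=\pm k\Omega\,\xi_\pm+\cO(|X|),\\
(Z^2)^{\textstyle\cdot}&=-2k\Omega\,\xi_-^2-2c_0^2\sum_f\nu_f\delta_f+\cO(|X|^2)\le k\Omega Z^2+\cO(|X|^2).
\end{align}
Where $\xi_+=2Z>0$, the derivative of $\xi_+^2-4Z^2$ is at least $[k\Omega-\cO(1)]\,\xi_+^2$, which is positive for large $k$. So a solution that starts in the cone $\xi_+>2Z$ stays in it. Inside the cone $(\ln\xi_+)^{\textstyle\cdot}=k\Omega+\cO(1)$ and $\frac14\xi_+\le\beta\le\frac34\xi_+$. We have proved the following.

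\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\gamma$ be finite, and let a flat Friedmann solution of (\ref{action}) be fluid dominated, with $P\neq0$, on $[t_0,t_1]$. Then $c_s^2<0$ on this interval. For every sufficiently large $k$ there is an open cone of initial data for which}
\be\label{grow}
\frac{\beta(t_1)}{\beta(t_0)}=\exp\Big[k\int_{t_0}^{t_1}\frac{|c_s|}{a}\,dt+\cO(1)\Big].
\ee

\noindent The amplification exceeds every power of $k$. No Sobolev norm of the initial data controls the solution at a later time, so the linear problem is ill posed in the sense of Hadamard.

\subsection{The limit of small $\gamma$}

The backgrounds proposed as realistic in~\cite{GW} have $P=\gamma P_1$, with $|\gamma|\ll1$ and $P_1$ of order $H$. Written in terms of $P_1$, the background equations are smooth in $\gamma^2$. At $\gamma=0$ they give the expansion history of General Relativity, with $g=H$ and $\dot H=-\mu$. Equation (\ref{cs}) becomes
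\be\label{small}
c_s^2=1+\frac{4\dot H}{3H^2}+\cO(\gamma^2).
\ee
This is $-5/3$ in the radiation era and $-1$ in the matter era, the values found for metric Gauss-Bonnet theories in~\cite{LBM,DMT}. For dust and $\Lambda$ it equals $1-2\Omega_m$, where $\Omega_m=\rho/(3H^2)$.

One might hope that a small $\gamma$ at least postpones the instability to short scales. It does not. The functions $\cD$, $\cC$, $\lambda$, $m$ and $\theta-H$ are smooth in $\gamma^2$ and vanish at $\gamma=0$, while $\cD/\gamma^2\to3P_1^2$. A common factor $\gamma^2$ therefore cancels from (\ref{alphadot}), and all coefficients in (\ref{system}) have finite limits. On any interval where the limit of $P_1$ has no zero, \emph{both the threshold in $k$ and the $\cO(1)$ term in Theorem~1 are uniform as $\gamma\to0$.}

For an order of magnitude, the conformal time elapsed in the matter era by redshift $3$ is about $5000\,h^{-1}$Mpc. At $k=0.1\,h\,$Mpc$^{-1}$ the leading exponent in (\ref{grow}) is about $500$. The bound $|\gamma|\ll10^{-21}$, which places the tensor ghost above the LIGO band, has no effect on this number.

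\section{Euler theory ($\gamma\to\infty$) beyond linear order}\label{euler}

For $\gamma=\infty$ the quantity $u=\dot\psi$ is real. With $P\ne0$ the first equation in (\ref{bg}) gives
\be\label{eulerbg}
ug=-1,\qquad P^2=2gH-g^2 .
\ee
Then $W_s=iu(k_s-P)$ is imaginary, so $\cG_s=U_s=\cF_s=0$ for $k_s\neq P$. This recovers the linear indeterminacy of~\cite{GW}. A degeneracy of this kind could be an artifact of linearization, lifted at the next order. We now show that it is not.

Keep $a$, $g$, $P$, $\psi$ and the densities equal to their background functions of time, with the fluids at rest. Let $h_{ij}(t,\vec x)$ be symmetric and traceless, but otherwise arbitrary, and take
\be\label{ansatz}
e^0=dt,\qquad e^I=a\,(e^{h})^I{}_j\,dx^j,\qquad K^I=g\,e^I,\qquad \Gamma^I=\mathring\Gamma^I+C^{IJ}e^J+\Gamma_t^I\,dt ,
\ee
with $C$ real and symmetric. The volume form $\eta=a^3d^3x$ is unchanged, and $\cK=Hq+\varsigma$, where $\varsigma$ is the traceless shear of the fluid flow. Let $D$ and $\Phi^I$ be the spacetime covariant derivative and curvature of $\Gamma$. Then
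\be
\re F^I=\Phi^I-g^2\eta^I,\qquad \im F^I=\dot g\,dt\,e^I+g\,De^I,\qquad \Phi^I\equiv\Phi^{IJ}\eta^J+\Phi_t^{IJ}dt\,e^J .
\ee

The imaginary part of the connection equation (\ref{eqA}) reads $-dt\,De^I=ug\,dt\,De^I$, which holds by (\ref{eulerbg}). The real part is
\be\label{Deta}
D\eta^I=dt\,\big(g\,\eta^I+\Phi^I/g\big).
\ee
Its spatial component holds because $C$ is symmetric. Its remaining components form a $3\times3$ matrix equation, whose antisymmetric part determines $\Gamma_t$ algebraically. The symmetric part is $\Phi^{(IJ)}=P^2\delta^{IJ}-g\varsigma^{IJ}$, that is,
\be\label{Ceq}
\curl C+\cof C+G=P^2q-g\,\varsigma .
\ee

Suppose that (\ref{Ceq}) holds. Its trace gives $\Phi^{II}=3P^2$. Applying $D$ to (\ref{Deta}) and using $D\Phi^I=0$ gives $\eps^{IJK}\Phi^J\eta^K=0$, so $\Phi_t^{IJ}$ is symmetric. Together these imply $e^I\Phi^I=3P^2\eta$. Using this, Eq.~(\ref{Deta}), and the identities $\eps^{IJK}e^JDe^K=-D\eta^I$, $\Phi^IDe^I=d(e^I\Phi^I)$ and $\eta^IDe^I=d\eta$, we find
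\begin{align}
e^I\re F^I&=-3E\,\eta,\\
\eps^{IJK}e^J\im F^K+e^0\re F^I&=-2(\dot g+g^2)\,dt\,\eta^I,\\
\tfrac12\im F^IF^I&=-3E\dot g\,dt\,\eta+g\,d(3P^2\eta)-g^3d\eta .
\end{align}
None of the coefficients depends on $h$. Equations (\ref{eq0})--(\ref{eqpsi}) therefore hold, because they hold for the background. So do the fluid equations, since the flow is geodesic with expansion $3H$ and the pressures are homogeneous.

The entire nonlinear system has been reduced to (\ref{Ceq}), and we can regard this as an equation for $C$ with the metric given. For example, if $h={\rm diag}(h_1,h_2,h_3)$ depends only on time, a solution is
\be\label{bianchi}
C={\rm sign}(P)\sqrt{b_1b_2b_3}\;{\rm diag}\big(b_1^{-1},b_2^{-1},b_3^{-1}\big),\qquad b_i=P^2-g\dot h_i .
\ee
The functions $h_i(t)$ are restricted only by $\sum_ih_i=0$ and $g\dot h_i<P^2$. The general case is solved in Appendix~\ref{appIFT}, with the following outcome.

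\medskip
\noindent\textbf{Theorem 2.} \emph{Take a Friedmann solution of the Euler theory with $P\neq0$ on a compact time interval $J$, whose spatial sections are flat tori. Suppose that $a|P|$ and $2a|P|$ differ from every wavenumber of the torus throughout $J$. Fix an integer $n\ge6$. Then for every symmetric traceless $h$ that is small enough in $C^{n+1}(J;H^{n+2})$, the metric}
\be
ds^2=-dt^2+a^2(t)\,\big(e^{2h(t,\vec x)}\big)_{ij}\,dx^idx^j
\ee
\emph{is part of an exact solution of the field equations, with the same $\Lambda(t)$ and $\rho_f(t)$. On any time interval where $h$ vanishes, all fields equal those of the Friedmann solution.}
\medskip

Here $H^n$ is the Sobolev space. The condition on wavenumbers holds near any given time for all but countably many sizes of the torus, and (\ref{bianchi}) does not need it.

Choose $h$ to vanish before some time and not afterwards. The solution then coincides with the Friedmann solution up to that time, connection included, and later has $\varsigma\cdot\varsigma\ne0$. No diffeomorphism or Lorentz transformation removes this scalar, and neighbouring fluid elements can measure it. This answers the question raised in~\cite{GW}. The freedom seen there is exact and comprises five functions of spacetime, but it is not a gauge freedom if distances are measured with the metric. It is a failure of determinism.

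The proof is unchanged if $\psi$ is given a minimally coupled kinetic term and any potential. A homogeneous scalar acts in (\ref{eq0}) and (\ref{eqI}) as a fluid at rest, and $\Box\psi$ does not depend on $h$. Theorem~2 and the solutions (\ref{bianchi}) therefore also apply to the de Sitter axial condensate of~\cite{ILQ}.

\section{Outlook}\label{outlook}

Our results cover every flat Friedmann solution of (\ref{action}) that has a radiation or matter era. Such a solution must violate parity. If $\gamma$ is finite, its scalar perturbations grow at a rate proportional to $k$. If $\gamma$ is infinite, its initial data do not determine its future. In particular, the window of small $\gamma$ left open by the tensor analysis of~\cite{GW} is closed by the scalar sector.

Theorem~1 is a statement about linear perturbations. It shows that the Friedmann solutions cannot serve as backgrounds for cosmological perturbation theory, but it does not describe the nonlinear end state. Both theorems assume perfect fluids and flat spatial sections. Matter with anisotropic stress would respond to the deformations in Theorem~2 and could restrict them.

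For finite $\gamma$ we found three propagating gravitational modes, whereas the generic count in~\cite{ASZ} is five. That count relies on a spatial gradient of $\Lambda$, which vanishes on our slices, and it would be interesting to identify the other two modes. It also remains to be seen whether a Holst term or a kinetic term for $\Lambda$ can stabilize the scalar. The reduction of Section~\ref{unitary} should be a useful starting point for both questions.

\appendix

\section{Evaluation of the sound speed}\label{appC}

By (\ref{bg}) and (\ref{bg2}), $\cC$ is a rational function of $g$, $P$, $\chi$ and $\sigma$, regular where $Q\Delta\ne0$. We may therefore compute it assuming $\theta\ne0$ and $E\ne0$, and extend the result by continuity. Since $\cF=\re w-(aU)^{\textstyle\cdot}/a$, the definition (\ref{lamC}) can be written as
\be
\cC=\theta^2\Big\{\frac1a\frac{d}{dt}\Big[a\Big(\frac{\cG}{\theta}+U\Big)\Big]-\frac{Q}{\Delta}\Big\}-\mu .
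\ee
Comparing powers of $\gamma$ verifies the identity
\be
Q^2\Delta+2P\tau\,(gE-2\gamma P^3)=E\big[Q^2+4P^2(g+\gamma P)^2\big].
\ee
With (\ref{GU}), (\ref{thetaD}) and $\gamma Q+\tau=2P(g+\gamma P)$, it says that $\cG+\theta U=E/Q$. Hence $\cG/\theta+U=1/j$, where
\be
j=\frac{\theta Q}{E}=g-\frac{2\gamma P^3}{E}.
\ee
Substituting $H$ from (\ref{bg2}) and $\mu=E-\chi$,
\be\label{QC}
Q^2\cC=\Big[\frac{E^2Q}{\Delta}\,j\,(2g+2\gamma P-j)-EQ^2\Big]+\chi Q^2-E^2\,\frac{(aj)^{\textstyle\cdot}}{a}.
\ee
Now $g+\gamma P-j=\gamma PQ/E$ and $Q^2=E^2+4g^2P^2$, so
\be
j\,(2g+2\gamma P-j)=(g+\gamma P)^2-\frac{\gamma^2P^2Q^2}{E^2}=\Delta\Big[1+\frac{P^2(E-2\gamma gP)}{E^2}\Big].
\ee
The square bracket in (\ref{QC}) is therefore $-P^2Q\Delta$. Next, $j$ is homogeneous of degree one in $(g,P)$, so $aj$ is the same function of $(ag,aP)$. The chain rule and (\ref{bg2}) give
\be
E^2\,\frac{(aj)^{\textstyle\cdot}}{a}=(E^2+4\gamma gP^3)\,\chi+2\gamma P^2(3g^2-P^2)\,\frac{\tau\chi+\gamma\sigma}{\Delta}.
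\ee
Collecting terms,
\be
\frac{Q^2\Delta}{P^2}\,\cC=-Q\Delta^2+\chi\big[4g(g-\gamma P)\Delta-2\gamma\tau(3g^2-P^2)\big]-2\gamma^2\sigma(3g^2-P^2).
\ee
The coefficient of $\chi$ expands to $\Xi$. Dividing by $\cD=3P^2\Delta/Q$ gives (\ref{cs}).

\section{Solving for the torsion in the Euler theory}\label{appIFT}

For $h=0$, Eq.~(\ref{Ceq}) has the solution $C=Pq$. Its linearization in $C$ about this solution is
\be\label{lin}
\delta C\longmapsto\curl\delta C+P\,(q\tr\delta C-\delta C).
\ee
On helicity $s\ne0$ this is multiplication by $k_s-P$. By the hypothesis of Theorem~2, $|k_s-P|$ is bounded below by a positive multiple of $1+k$, uniformly on $J$. On helicity zero, and on constant tensors, (\ref{lin}) is algebraic and invertible. The inverse gains no derivative on helicity zero, so a direct iteration would lose derivatives. We avoid this by giving the unknowns different regularities, as for elliptic systems of mixed order~\cite{DN}. Write
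\be
C_{ij}=Pq_{ij}+\tilde C_{ij}+\nabla_i\nabla_j\phi_1+\phi_2\,q_{ij},
\ee
where $\nabla$ belongs to the deformed metric $q=a^2e^{2h}$. We take $\tilde C\in H^{n+1}$ with no helicity-zero Fourier component at $k\ne0$, and $\phi_1\in H^{n+2}$, $\phi_2\in H^{n}$ with zero mean. All three are of class $C^n$ in time.

For any metric $\curl(\phi_2q)=0$, and by the Ricci identity $\curl\nabla\nabla\phi_1$ is a contraction of the curvature with $\nabla\phi_1$. Since $H^n$ is an algebra, the difference between the two sides of (\ref{Ceq}) is then a smooth map from $(h,\tilde C,\phi_1,\phi_2)$ to symmetric tensors in $C^n(J;H^n)$. It vanishes at the origin, where its derivative with respect to $(\tilde C,\phi_1,\phi_2)$ is (\ref{lin}).

This derivative is an isomorphism. On $\tilde C$ it is inverted algebraically for $k=0$, and otherwise by the multiplier $(k_s-P)^{-1}$, which is $\cO(1/k)$ together with its time derivatives. On the complement, $-k_ik_j\phi_1+a^2\delta_{ij}\phi_2$ parametrizes the helicity-zero tensors in $H^n$ isomorphically, and (\ref{lin}) acts on these invertibly. The implicit function theorem now gives a small solution for every small $h$. For $n\ge6$ the resulting connection is at least three times continuously differentiable, which justifies the manipulations of Section~\ref{euler}.

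Finally, at a fixed time (\ref{Ceq}) involves only $h$ and $\dot h$ at that time. The same argument at fixed $t$ shows that the small solution is unique, in a neighbourhood that can be chosen uniformly on $J$. Hence $C=Pq$, and then $\Gamma_t=0$, at every time at which $h$ and $\dot h$ vanish. This completes the proof of Theorem~2.

\end{document}
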